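\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\ka}{\kappa}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{defn}[lem]{Definition}

\title[Simon's hypersurfaces are area-minimizing]
{A short proof that Simon's hypersurfaces with fractal singular sets are area-minimizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Liu's theorem that Simon's minimal hypersurfaces with prescribed singular sets minimize area. The proof uses one explicit vector field and one linear inequality between slope and curvature. It applies whenever the underlying Lawson cone is area-minimizing.
\end{abstract}
\maketitle

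\section{Introduction}
The singular set of an $N$-dimensional area-minimizing hypersurface has dimension at most $N-7$ \cite{Fe70}, and it is countably $(N-7)$-rectifiable \cite{Si95,NV}. Almgren asked whether an area-minimizing current can be singular along a Cantor set, possibly of fractional dimension \cite[Problem 5.4]{Pr}. For smooth metrics and in higher codimension, Liu found such examples \cite{Li21}. In codimension one, Simon \cite{Si} constructed stable minimal hypersurfaces whose singular set is an arbitrary closed subset of $\R^l$, and Liu \cite{Li} showed that they minimize area. We give a shorter proof of this last result.

\begin{thm}\label{main}
Suppose that the Lawson cone $M_{(n,m)}$ is area-minimizing. If the construction parameters $\tau$ and $\delta$ are sufficiently small, then the hypersurface $M\subset\R^{n+m+l}$ of \cite[Theorem 3.7]{Si} minimizes area among integral currents and among currents mod $2$.
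\end{thm}

For $(n,m)\neq(3,5)$ this is \cite[Theorem 1]{Li}. That paper also reports, from a communication of Zhihan Wang, that GPT found a proof for $(3,5)$ using a vector field which is not a normalized gradient. Our field makes use of the same freedom. We have not seen that proof, and we claim no priority for that case.

\subsection{Simon's construction and sketch of proof}
Let $n\ge3$, $m\ge2$, $l\ge1$ and $n+m\ge8$. For $(x,\xi,y)\in\R^n\times\R^m\times\R^l$ put
\[
r=|x|,\qquad v=|\xi|,\qquad \mu=m-1,\qquad \nu=n-1,\qquad \alpha_0=\sqrt{\mu/\nu}.
\]
The Lawson cone is $M_{(n,m)}=\{v=\alpha_0r\}\subset\R^n\times\R^m$. In this range it is area-minimizing exactly when $(n,m)\ne(6,2)$ \cite{La,Sm}.

Given a nonempty closed set $K\subset\R^l$, Simon constructs a hypersurface and a smooth metric,
\[
M=\{v=u(x,y)\},\qquad g=dx^2+f(x,y)\,d\xi^2+dy^2,
\]
such that $M$ is minimal in $g$ and has singular set $\{0\}\times\{0\}\times K$. The function $u$ is Lipschitz and depends only on $(r,y)$. It is smooth and positive off $\{0\}\times K$.

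Our calculations involve $u$ and $f$ through two quantities,
\begin{equation}\label{qPhi}
q=f|Du|^2,\qquad \Phi=\frac{fu\,Du\cdot Dq}{2q(1+q)},
\end{equation}
the second being defined where $q>0$. If $f=1$ and $u=\phi(r)$, then $q=(\phi')^2$ and $\Phi=\phi\phi''/(1+q)$. So $q$ measures the slope of the profile and $\Phi$ its curvature.

\begin{defn}\label{defX}
For constants $\ka_0>1$ and $\ka_1\ge0$, set
\[
\ka=\ka_0+\ka_1q,\qquad z=\ka\,\frac{|v-u|}{\min\{u,v\}},\qquad
T=\begin{cases}1+z&\text{if }v\le u,\\ (1+z)^{-1}&\text{if }v\ge u.\end{cases}
\]
On the complement of $Z=\{x=0\}\cup\{\xi=0\}$ define
\[
X=\frac{\nabla^gv-T\,\nabla^gu}{|\nabla^gv-T\,\nabla^gu|_g}.
\]
\end{defn}

This field extends the unit normal of $M$. Theorem \ref{main} follows from the next lemma and the divergence theorem.

\begin{lem}\label{sign}
Under the hypotheses of Theorem \ref{main}, the constants $\ka_0,\ka_1$ can be chosen so that $(v-u)\di_gX\ge0$ off $M\cup Z$.
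\end{lem}

To prove it, we write $\di_gX$ as a positive multiple of
\[
(v-u)\times(\text{a quadratic polynomial in }z),
\]
with coefficients depending only on $(q,\Phi)$. We show that $(q,\Phi)$ stays close to the triangle
\begin{equation}\label{tri}
\cR=\{(q,\Phi):\ q\ge0,\ \Phi\ge0,\ \nu q+3\Phi\le\mu\},
\end{equation}
and we check that the polynomial is positive on this triangle.

The method of subcalibrations comes from \cite{DP,DM}; see also \cite{Li19}. Three ideas are taken from \cite{Li}: combining $\nabla^gu$ and $\nabla^gv$, reducing to quadratic polynomials, and bounding $\Phi$ in terms of $q$ on radial solutions. We use none of its lemmas. The savings come from three changes.
\begin{itemize}
\item We use the minimal surface equation in divergence form. All derivatives of $f$ are then absorbed in $\Phi$, and one positivity check serves for every region of the construction.
\item The linear inequality in \eqref{tri} replaces the rational bound of \cite[Section 3.2]{Li} and the fourth-order Taylor expansion behind it.
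\item For the field $X$, this inequality suffices. Three short cases, checked by hand, replace the estimates in \cite[Sections 5 and 6]{Li} and their computer verification.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{prelim} contains the preliminaries. Section \ref{est} locates $(q,\Phi)$ near $\cR$. Section \ref{calc} calculates $\di_gX$, and Section \ref{pos} factors it and checks its sign. Section \ref{end} completes the proof, and Section \ref{disc} adds two remarks.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
The symbol $D$ denotes Euclidean differentiation in $(x,y)$. Norms and operators of the metric $g$ carry the label $g$. Volume, perimeter and mass always refer to $g$. Area-minimizing means minimizing under compactly supported changes.

\subsection{A comparison principle}
\begin{fact}\label{ode}
Let $G\in C^1(0,r_0)$ and $\gamma\in C^0(0,r_0)$ satisfy $rG'+\gamma G\le0$. If $G$ is bounded near $0$ and $\gamma\ge1$ near $0$, then $G\le0$.
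\end{fact}
\begin{proof}
Fix $r_1\in(0,r_0)$. The function $G(r)\exp\int_{r_1}^r\gamma(s)s^{-1}ds$ is nonincreasing and tends to $0$ as $r\to0$.
\end{proof}

\subsection{Subcalibrations}
The set $O=\{v<u\}$ has locally finite perimeter and boundary $M$. The following argument is standard \cite{DP,DM}.

\begin{fact}\label{sub}
Let $X$ be a locally Lipschitz unit vector field on the complement of $Z$ which equals the outer unit normal of $O$ on $M\setminus Z$. If $(v-u)\di_gX\ge0$ almost everywhere, then $M$ minimizes area among integral currents and among currents mod $2$.
\end{fact}
\begin{proof}
Let $F$ be a set of locally finite perimeter which agrees with $O$ outside a compact subset of an open ball $B$. The set $Z$ is a union of two subspaces of codimension at least $2$. Hence there are smooth cutoffs $0\le\chi_j\le1$, vanishing near $Z$, with $\chi_j\to1$ off $Z$ and $\int_B|\nabla^g\chi_j|_g\to0$. Since $(1_F-1_O)\di_gX\ge0$, the Gauss--Green formula gives
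\[
\operatorname{Per}(F;B)-\int_{M\cap B}\chi_j\ \ge\ \int_B(1_F-1_O)\di_g(\chi_jX)\ \ge\ -\int_B|\nabla^g\chi_j|_g .
\]
In the limit, $\operatorname{Per}(F;B)\ge\operatorname{Per}(O;B)$.

Currents of codimension one reduce to sets in the usual way \cite[4.2.26, 4.5.17]{Fe}. A competitor mod $2$ is the boundary of a set $F$ as above, and its mass is the perimeter of $F$. An integral competitor is the boundary of an integer-valued function $\theta\in BV_{\rm loc}$ which equals $1_O$ outside a compact set. By the coarea formula, its mass in a large ball is at least the perimeter of $F=\{\theta\ge1\}$ in that ball.
\end{proof}

\section{The key estimate}\label{est}
We need the following properties of Simon's construction. They are contained in \cite[3.1, Theorem 3.3, 3.5, 3.6, Theorem 3.7]{Si}. Here $\delta>0$ is arbitrary, $0<\tau\le\tau_0(\delta,l,m,n)$, and $C=C(l,m,n)$.

\begin{fact}\label{simon}
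There is a smooth function $h\ge0$ on $\R^l$, with zero set $K$ and with $h+|Dh|<\tau$, such that:
\begin{enumerate}
\item On $\{r<\frac12h^2\}$ we have $f=1$, $|Du|\le2\alpha_0$, $|D_yu|<\delta$ and $\alpha_0r<u<\alpha_0r+Ch^3$.
\item On $\{r>\frac14h^2\}$ we have $|D^k(u-\alpha_0r)|\le Ch^3$ for $k=0,1,2$.
\item On $\{r\ge\frac34h^2\}$ we have $u=\alpha_0r$.
\item Everywhere, $|f-1|+|Df|\le C\tau$.
\end{enumerate}
\end{fact}

Put
\[
W=\sqrt{1+q},\qquad \omega=\frac{\partial_v}{\sqrt f},\qquad H=\frac{\sqrt f\,Du}{W}.
\]
The field $\omega/W-H$ has unit length and is normal to $M$. Since $M$ is minimal, its divergence vanishes where $v=u$. As $\di_g\omega=\mu/(\sqrt f\,v)$, we obtain
\begin{equation}\label{mse}
\di_gH=\frac{\mu}{\sqrt f\,uW}.
\end{equation}
Neither side depends on $\xi$, so \eqref{mse} holds wherever $u>0$.

\subsection{Radial solutions}
For $f=1$ and $u=\phi(r)$, equation \eqref{mse} reads
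\begin{equation}\label{rad}
\Phi=\frac{\phi\phi''}{1+(\phi')^2}=\mu-\frac{\nu\phi\phi'}{r}.
\end{equation}
The next lemma applies to the cone and to the Hardt--Simon leaves \cite{HS} above it.

\begin{lem}\label{leaf}
Let $\phi\ge\alpha_0r$ be Lipschitz on $[0,r_0)$. Suppose that $\phi(|x|)$ is smooth and solves \eqref{mse}, with $f=1$, wherever it is positive. Then $\big((\phi')^2,\phi\phi''/(1+(\phi')^2)\big)\in\cR$ wherever $\phi>0$.
\end{lem}
\begin{proof}
By \eqref{rad} and $\phi\ge\alpha_0r$,
\[
r\phi''+\nu(1+q)(\phi'-\alpha_0)=(1+q)(\mu r/\phi-\nu\alpha_0)\le0 .
\]
Fact \ref{ode} gives $\phi'\le\alpha_0$. If $\phi(0)=0$, this forces $\phi=\alpha_0r$, and $(q,\Phi)=(\alpha_0^2,0)\in\cR$.

Assume $\phi(0)>0$. Then $\phi'(0)=0$, and \eqref{rad} gives $\Phi(0)=\mu/n$. By \eqref{mse} the function $r^\nu\phi'/W$ is strictly increasing, so $\phi'>0$ and $\Phi<\mu$ for $r>0$. In particular $\sigma=\nu q$ lies in $[0,\mu]$. Differentiating and using \eqref{rad}, we find
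\[
r\Phi'=\mu-\sigma-(n+\sigma)\Phi,\qquad r\sigma'=\frac{2\sigma(\nu+\sigma)\Phi}{\mu-\Phi}.
\]
The first equation and Fact \ref{ode}, applied to $-\Phi$, give $\Phi\ge0$.

Now let $G=\sigma+3\Phi-\mu$. Substituting $\mu-\sigma=3\Phi-G$ and $3(\mu-\Phi)=2\mu+\sigma-G$, we get
\[
rG'+\Big(3-\frac{(\nu-2+\sigma)\Phi}{\mu-\Phi}\Big)G=-\frac{\Phi}{\mu-\Phi}\,Q(\sigma),
\]
where $Q(\sigma)=(2\mu+\sigma)(\nu-2+\sigma)-2\sigma(\nu+\sigma)$. The polynomial $Q$ is concave, and
\[
Q(0)=2\mu(\nu-2)\ge0,\qquad Q(\mu)=\mu(\mu+\nu-6)\ge0 .
\]
So $Q\ge0$ on $[0,\mu]$. The coefficient of $G$ tends to $2+2/\nu$ as $r\to0$, and Fact \ref{ode} gives $G\le0$.
\end{proof}

\subsection{Simon's solution}
\begin{lem}\label{near}
Let $\mathcal U$ be a neighborhood of $\cR$ in $\R^2$. If $\tau$ and $\delta$ are small, then $(q,\Phi)\in\mathcal U$ at every point where $r>0$ and $q>0$.
\end{lem}
\begin{proof}
\emph{The region $r>\frac34h^2$.} Here $q=\alpha_0^2f$, $H=\sqrt{q/(1+q)}\,\partial_r$ and $2(1+q)\Phi=\alpha_0^2rf_r$. The volume density of $g$ is $f^{m/2}$, so \eqref{mse} becomes
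\[
\big(m(1+q)+1\big)\Phi=\mu(1-f).
\]
Thus $(q,\Phi)=(\alpha_0^2,0)+O(\tau)$.

\emph{The region $\frac13h^2\le r\le\frac34h^2$.} By Fact \ref{simon}, the quantities $u/r$, $Du$, $rD^2u$, $f$, $rDf$ differ by $O(\tau)$ from their values for $u=\alpha_0r$, $f=1$. Again $(q,\Phi)=(\alpha_0^2,0)+O(\tau)$.

\emph{The region $r<\frac13h^2$.} Here $f=1$ and
\[
\Phi=\frac{u\,D^2u(e,e)}{1+q},\qquad e=\frac{Du}{|Du|}.
\]
Suppose the claim fails at points $(x_j,y_j)$ of this region, for functions $u_j,h_j$ with parameters $\tau_j,\delta_j\to0$. We pass to subsequences freely. Put
\[
\rho_j=u_j(x_j,y_j),\qquad r_j=\frac{h_j^2(y_j)}{2\rho_j},\qquad
\tilde u_j(x,y)=\frac{u_j(\rho_jx,\,y_j+\rho_jy)}{\rho_j}.
\]
This rescaling preserves $q$, $\Phi$ and the equation. For large $j$, Fact \ref{simon}(1) gives $r_j\ge1/\alpha_0$ and $|x_j|/\rho_j\le\min\{1/\alpha_0,\frac23r_j\}$. So $r_j\to r_0\in(0,\infty]$ and $x_j/\rho_j\to x_*$ with $|x_*|<r_0$.

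The rescaling of $\{r<\frac12h_j^2\}$ contains $\{r<r_j-\tau_j^2|y|\}$. By Fact \ref{simon}(1), the $\tilde u_j$ therefore converge locally uniformly on $\{r<r_0\}$ to a Lipschitz function $\phi(r)\ge\alpha_0r$, independent of $y$, with $\phi(|x_*|)=1$. Where $\phi>0$ the convergence is smooth, by the interior $C^{1,\alpha}$ and Schauder estimates for \eqref{mse} with bounded gradient \cite[Theorem 13.1 and Chapter 6]{GT}. Hence Lemma \ref{leaf} applies to $\phi$.

The unit vectors $e$ at the chosen points converge. The $x$-component $e_x$ of their limit is parallel to $x_*$ if $x_*\ne0$. If $x_*=0$, the Hessian of $\phi(|x|)$ in $x$ is $\phi''(0)I$ there. In either case $(q,\Phi)$ converges to the value at $|x_*|$ of
\[
\Big((\phi')^2,\ |e_x|^2\frac{\phi\phi''}{1+(\phi')^2}\Big).
\]
Since $|e_x|\le1$, this point lies in $\cR$, a contradiction.
\end{proof}

\section{Calculating $\di_gX$}\label{calc}
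On either side of $M$, the function $T$ is a smooth function of $t=v/u$ and $q$. Write $T_t,T_q$ for its partial derivatives, and put $V=\sqrt{1+qT^2}$.

\begin{lem}\label{div}
Off $M\cup Z$ we have
\begin{equation}\label{eqdiv}
\begin{split}
\sqrt f\,uV^3\di_gX={}&\mu V^2\big(t^{-1}-T\big)+qT_t(t-T)\\
&+q\Phi\big(T(T^2-1)-2(1+q)T_q\big),
\end{split}
\end{equation}
where $q\Phi$ is read as $0$ if $q=0$.
\end{lem}
\begin{proof}
We have $X=\omega/V-\psi H$ with $\psi=TW/V$. By the chain rule, \eqref{mse} and \eqref{qPhi},
\begin{align*}
\sqrt f\,u\di_g(\omega/V)&=\frac{\mu}{tV}-\frac{qTT_t}{V^3},\\
\sqrt f\,u\di_g(\psi H)&=\frac{\mu\psi-qt\psi_t+2q(1+q)\Phi\,\psi_q}{W}.
\end{align*}
Subtract, and insert
\[
\psi_t=\frac{WT_t}{V^3},\qquad 2(1+q)\psi_q=\frac{W}{V^3}\big(2(1+q)T_q-T(T^2-1)\big).\qedhere
\]
\end{proof}

\section{Factorization and positivity}\label{pos}
\subsection{Factorization}
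Set $\lambda=\ka_0-\ka_1$, so that $(1+q)\ka_1=\ka-\lambda$.

\begin{lem}\label{fac}
Where $q>0$, the right side of \eqref{eqdiv} equals
\[
-\frac{qz}{\ka}\,(a+b_-z+c_-z^2)\ \text{ if }v<u,\qquad
\frac{qzT^3}{\ka t}\,(a+b_+z+c_+z^2)\ \text{ if }v>u,
\]
with
\begin{align*}
a&=\mu(\ka-1)(1+1/q)-\ka(\ka+1)-2\lambda\Phi,\\
b_-&=2\mu(\ka-1)-2\ka-1-3\ka\Phi,\\
c_-&=\mu(\ka-1)-1-\ka\Phi,\\
b_+&=2\mu(\ka-1)/q-2\ka-1-(2\lambda-\ka+2\lambda/\ka)\Phi,\\
c_+&=\mu(\ka-1)/q-1-(2\lambda/\ka-1)\Phi.
\end{align*}
\end{lem}
\begin{proof}
If $v<u$, then $t^{-1}=1+z/\ka$, $T_t=-\ka/t^2$ and $T_q=\ka_1z/\ka$. Dividing the three terms on the right of \eqref{eqdiv} by $-qz/\ka$ gives
\[
\mu(\ka-1)\Big(\frac1q+(1+z)^2\Big)-(\ka+z)(\ka+1+z)-\Phi\,(2\lambda+3\ka z+\ka z^2).
\]
If $v>u$, then $t=1+z/\ka$, $T_t=-\ka T^2$ and $T_q=-\ka_1zT^2/\ka$. Dividing the three terms by $qzT^3/(\ka t)$ gives
\[
\mu(\ka-1)\Big(\frac{(1+z)^2}q+1\Big)-(\ka+z)(\ka+1+z)-\Phi\Big(1+\frac z\ka\Big)\big(2\lambda+(2\lambda-\ka)z\big).
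\]
Now collect powers of $z$.
\end{proof}

\subsection{Positivity on $\cR$}
From here on $q$ and $\Phi$ are independent variables. The functions $qa$, $qb_+$, $qc_+$ extend continuously to $q=0$, where they are positive. Call a pair $(q,\Phi)$ with $q\ge0$ \emph{good} if
\begin{enumerate}
\item[(A)] $qa>0$;
\item[(B)] $qb_+>0$ and $qc_+>0$;
\item[(C)] $c_->0$, and either $b_->0$ or $qb_-^2<4(qa)c_-$.
\end{enumerate}
Each condition is open in $(q,\Phi,\ka_0)$. At a good pair with $q>0$, both polynomials in Lemma \ref{fac} are positive for all $z\ge0$.

\begin{lem}\label{good}
If $(n,m)\ne(6,2)$, then $\ka_0,\ka_1$ can be chosen so that every point of $\cR$ is good.
\end{lem}
\begin{proof}
We begin with
\[
\ka=\tfrac72\ \text{ if }\mu=1,\qquad \ka=3\ \text{ if }\mu=2,3,\qquad \ka=2+\tfrac q2\ \text{ if }\mu\ge4 .
\]
We show that (A), (B), (C) hold on $\cR$, except that $a=0$ at the vertex $(\alpha_0^2,0)$ when $n+m=8$. At $q=0$ only $c_->0$ is at issue, and the bounds for $c_-$ below are valid there. In all other estimates we assume $q>0$.

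\smallskip
\emph{Condition} (B). If $\mu\le3$, then $\lambda=\ka\ge3$, $\mu/q\ge\nu\ge3$ and $\Phi<1$. Hence $b_+>3\ka-9\ge0$ and $c_+>3\ka-5>0$. If $\mu\ge4$, then $\lambda=\frac32$, $\ka\ge2$ and $3\Phi\le\mu-2q$. Hence
\begin{align*}
b_+&\ge\frac{2\mu}q+\mu-5-q-\frac52\Phi\ge\frac8q+\frac{2q}3-\frac{13}3\ge\frac8{\sqrt3}-\frac{13}3>0,\\
c_+&\ge\frac\mu2-1-\frac\Phi2\ge\frac\mu3-1>0 .
\end{align*}

\smallskip
\emph{Conditions} (A) \emph{and} (C) \emph{for $\mu=1$.} Here $\nu\ge6$, so $6q\le1-3\Phi$. We have
\[
a=\frac5{2q}-\frac{53}4-7\Phi,\qquad b_-=-3-\frac{21}2\Phi,\qquad c_-=\frac32-\frac72\Phi\ge\frac13 .
\]
Thus $(1-3\Phi)a\ge15-(1-3\Phi)(\frac{53}4+7\Phi)\ge\frac74+32\Phi>0$. Since $c_-\ge\frac32(1-3\Phi)$ and $\Phi\le\frac13$,
\[
4ac_-\ge\tfrac{21}2+192\Phi>9+100\Phi\ge b_-^2 .
\]

\smallskip
\emph{Conditions} (A) \emph{and} (C) \emph{for $\mu=2,3$.} Here $\nu\ge\mu$ and $\mu\nu\ge8$. Put $w=\mu-3\Phi\in[\nu q,\mu]$. Then
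\[
\frac a2=\frac\mu q+w-6\ge\frac{\mu\nu}w+w-6\ge\mu+\nu-6\ge0 .
\]
Equality throughout requires $n+m=8$ and $(q,\Phi)=(\alpha_0^2,0)$. Also
\[
b_-=\mu+3w-7\ge3w-5,\qquad c_-=\mu+w-1\ge w+1 .
\]
If $b_-\le0$, then $w\le\frac53$ and $a\ge2(2-w)(4-w)/w$. So
\[
4ac_->8(2-w)(4-w)\ge16(2-w)^2>(5-3w)^2\ge b_-^2 .
\]

\smallskip
\emph{Conditions} (A) \emph{and} (C) \emph{for $\mu\ge4$.} We use first $3\Phi\le\mu-2q$ and then $\mu\ge\max\{4,2q\}$. This gives
\[
a\ge\mu\Big(\frac1q+\frac{1+q}2\Big)-\frac{q^2+2q+24}4\ge
\begin{cases}(2-q)(q^2-4q+8)/(4q)&\text{if }q\le2,\\ (q-2)(3q+8)/4&\text{if }q\ge2.\end{cases}
\]
So $a\ge0$. Equality requires $q=2$ and $\mu=4$, which force $\nu=2$ and $\Phi=0$. In the same way,
\[
b_-\ge q^2+5q-5,\qquad c_-\ge\frac{1+8q}3 .
\]
If $b_-\le0$, then $q<1$, so $a\ge(2-q)^2/q$ and $c_-\ge3q$. Hence
\[
4ac_-\ge12(2-q)^2>25(1-q)^2\ge b_-^2 .
\]

\smallskip
\emph{The vertex when $n+m=8$.} At $(\alpha_0^2,0)$ we have $\ka=3$ and
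\[
\frac{\partial a}{\partial\ka_0}=\mu+\nu-2\ka-1=-1 .
\]
Decreasing $\ka_0$ slightly therefore makes $a>0$ on a fixed neighborhood of the vertex in $\cR$. By compactness, a small enough decrease preserves (A) on the rest of $\cR$, and preserves (B) and (C) on all of $\cR$.
\end{proof}

\section{Finishing the proof}\label{end}
\begin{proof}[Proof of Lemma \ref{sign} and Theorem \ref{main}]
Fix $\ka_0,\ka_1$ as in Lemma \ref{good}. The good pairs form a relatively open subset of $\{q\ge0\}$ which contains $\cR$. By Lemma \ref{near}, if $\tau$ and $\delta$ are small, then $(q,\Phi)$ is good at every point off $Z$ where $q>0$. At such points off $M$, Lemma \ref{fac} gives $(v-u)\di_gX>0$. Where $q=0$, the right side of \eqref{eqdiv} is $\mu(t^{-1}-T)$, which has the sign of $v-u$ because $\ka_0>1$. This proves Lemma \ref{sign}.

The field $X$ is locally Lipschitz off $Z$. On $M$ we have $T=1$, so $X$ is the outer unit normal of $O$ there. Fact \ref{sub} now gives Theorem \ref{main}.
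\end{proof}

\section{Discussion}\label{disc}
\subsection{The cone $M_{(6,2)}$}
The same field recovers the one-sided result of \cite[Theorem 2]{Li}. Let $(n,m)=(6,2)$ and $\ka=\frac52$. On $\cR$ we have $\Phi\le\frac13$ and $1/q\ge5(1+3\Phi)$, so $a\ge\frac14$ and $b_+,c_+>0$. As in Section \ref{end}, it follows that $\di_gX\ge0$ on $\{v>u\}\setminus Z$ for small $\tau$ and $\delta$. The proof of Fact \ref{sub} then shows that $O$ minimizes perimeter among sets containing it.

\subsection{The choice of $\ka$}
On the cone, $a=(n+m-2)(\ka-1)-\ka(\ka+1)$. The roots of this polynomial are the decay rates of the two radial Jacobi fields. For $n+m=8$ they are $2$ and $3$, which is why $\ka$ had to be moved below $3$. Off the cone, $\Phi$ enters $a$ with coefficient $-2(\ka_0-\ka_1)$. Letting $\ka$ grow with the slope reduces this loss. It is what allows one choice to serve for all $m\ge5$, including $(n,m)=(3,5)$.

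\begin{thebibliography}{99}
\bibitem{Pr} J. E. Brothers (ed.), \emph{Some open problems in geometric measure theory and its applications suggested by participants of the 1984 AMS summer institute}, Proc. Sympos. Pure Math. 44, Amer. Math. Soc., 1986.
\bibitem{DM} G. De Philippis and F. Maggi, \emph{Sharp stability inequalities for the Plateau problem}, J. Differential Geom. 96 (2014), 399--456.
\bibitem{DP} G. De Philippis and E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009), 233--241.
\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{Fe70} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
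\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.
\bibitem{La} H. B. Lawson, Jr., \emph{The equivariant Plateau problem and interior regularity}, Trans. Amer. Math. Soc. 173 (1972), 231--249.
\bibitem{Li19} Z. Liu, \emph{Stability inequalities for Lawson cones}, Asian J. Math. 23 (2019), 1001--1012.
\bibitem{Li21} Z. Liu, \emph{On a conjecture of Almgren: area-minimizing submanifolds with fractal singular sets}, arXiv:2110.13137.
\bibitem{Li} Z. Liu, \emph{On Simon's area-minimizing hypersurfaces with fractal singular sets}, arXiv:2609.31615.
\bibitem{NV} A. Naber and D. Valtorta, \emph{The singular structure and regularity of stationary varifolds}, J. Eur. Math. Soc. 22 (2020), 3305--3382.
\bibitem{Sm} P. Sim\~oes, \emph{On a class of minimal cones in $\R^n$}, Bull. Amer. Math. Soc. 80 (1974), 488--489.
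\bibitem{Si95} L. Simon, \emph{Rectifiability of the singular sets of multiplicity $1$ minimal surfaces and energy minimizing maps}, Surveys in Differential Geometry II, Int. Press, 1995.
\bibitem{Si} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. (2) 197 (2023), 1205--1234; arXiv:2101.06401.
\end{thebibliography}
\end{document}
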